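\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{exam}[lemm]{Example}

\def\one{\mathbf 1}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\N{\mathcal N}
\def\X{\mathcal X}
\def\Z{\mathbf Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\GF{\mathbb F}
\def\ba{\mathbf a}

\begin{document}
\title{Prescribed arities at the threshold of standardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-standard filtration indexed by the non-positive integers may become
standard when some times are skipped. Ceillier and Leuridan built examples
in which this transition follows a prescribed rule. Their examples are
$(r_n)$-adic for very rapidly growing arities $r_n$. We determine which
arities are really needed.

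Given weights $\alpha_n\in[0,1]$ with infinite sum, we prove that there is
an $(r_n)$-adic filtration which becomes standard exactly when the skipped
times have infinite weight if and only if $\alpha_n/\min(r_n,r_{n+1})\to0$.
In particular, an $(r_n)$-adic filtration at the threshold of standardness
exists if and only if $r_n\to+\infty$. Dyadic filtrations never reach the
threshold, but they come arbitrarily close to it. We also prove that a Markov
process with the properties of the Tsirelson-type example of Ceillier and
Leuridan exists if and only if $\sum 1/r_n$ converges.
\end{abstract}

\noindent\textbf{keywords:} filtrations, standardness, lacunary isomorphism,
couplings, secret sharing.

\section*{Introduction}

Standardness, a notion due to Vershik~\cite{Vershik}, describes the way in
which a filtration $\F=(\F_n)_{n\le0}$ emerges from the remote past. We use
the probabilistic formulation of \'Emery and Schachermayer~\cite{ES}. All
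$\sigma$-fields are complete and essentially separable, and all intervals of
time are intervals of integers.

Throughout the paper, $(r_n)_{n\le0}$ is a sequence of integers $\ge2$, the
\emph{arities}. The filtration $\F$ is \emph{$(r_n)$-adic} if
$\F_n=\F_{n-1}\vee\sigma(U_n)$ for every $n$, where the \emph{innovation}
$U_n$ is independent of $\F_{n-1}$ and uniform on $\{0,\ldots,r_n-1\}$. It is
\emph{dyadic} if all the arities equal $2$. An $(r_n)$-adic filtration is
standard precisely when some sequence of independent random variables
generates it. A trivial tail $\sigma$-field is necessary for this, but
Vershik showed that it is not sufficient.

For an infinite set $B\subset\Z_-$, write $\F^B=(\F_n)_{n\in B}$. The elements
of $B^c=\Z_-\setminus B$ are the \emph{skipped} times. By Vershik's lacunary
isomorphism theorem, if the tail is trivial then $\F^B$ is standard for some
$B$. Vershik~\cite{Vershik} and Gorbulsky~\cite{Gorbulsky} gave non-standard
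dyadic examples for which the even times suffice.

Much sharper transitions occur among split-words filtrations, whose
standardness is understood through the work of Vershik, Laurent, Heicklen and
Ceillier (see~\cite{Heicklen,Ceillier}). Ceillier~\cite{Ceillier} found a
non-standard one such that $\F^B$ is standard whenever $B^c$ is infinite.
Ceillier and Leuridan~\cite{CL} say that such a filtration is \emph{at the
threshold of standardness}, and they prove two existence theorems.

Their theorem~1 gives, for each non-negative sequence $(\beta_n)$, a
split-words filtration such that
\begin{equation}\label{CLrule}
\F^B\text{ is standard}\iff \sum_{n\notin B}\beta_n=+\infty
\ \text{ or }\ \sum_{n<0}\one_{[n\notin B,\ n+1\notin B]}=+\infty .
\end{equation}
Their theorem~2, which develops an unpublished construction of Tsirelson,
gives a process $(Z_n)_{n\le0}$, whose natural filtration $\F$ is $(r_n)$-adic
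for some $(r_n)$, such that
\begin{itemize}
\item[(Z1)] $Z$ is Markov and each $Z_n$ takes finitely many values;
\item[(Z2)] the $Z_{2n}$ are independent, and $Z_{2n-1}$ is a function of
$(Z_{2n-2},Z_{2n})$;
\item[(Z3)] $\F^B$ is standard if and only if $B$ skips infinitely many odd
times.
\end{itemize}
Related constructions were later used by Leuridan~\cite{Leuridan} to study
complementability.

The arities grow like a tower of exponentials in the first theorem, and
doubly exponentially in the second. To our knowledge, no filtration at the
threshold with slowly growing arities, and no obstruction to one, has
appeared in the literature. This leaves the following question.
\begin{center}
Once the arities are prescribed, how sharp can the transition\\
from non-standardness to standardness be?
\end{center}

\subsection*{Main results and organization of the paper}

The coupling tools that we need are collected in an annex
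(section~\ref{annex}). Limits in $n$ are taken as $n\to-\infty$. For $n\le-1$,
set
$$s_n=\min(r_n,r_{n+1}).$$
Given weights $(\alpha_n)_{n\le0}$ and $A\subset\Z_-$, write
$\alpha(A)=\sum_{n\in A}\alpha_n$.

\paragraph{The exact condition on the arities}
Our main result removes the second alternative in~\eqref{CLrule} and gives a
necessary and sufficient condition on the arities.

\begin{theo}\label{main}
Let $(\alpha_n)_{n\le0}$ be a $[0,1]$-valued sequence with infinite sum. The
following are equivalent.
\begin{enumerate}
\item There is an $(r_n)$-adic filtration $\F$ such that, for every infinite
$B\subset\Z_-$, the filtration $\F^B$ is standard if and only if
$\alpha(B^c)=+\infty$.
\item $\alpha_n/s_n\to0$.
\end{enumerate}
\end{theo}

\begin{coro}\label{threshold}
The following are equivalent.
\begin{itemize}
\item[(a)] $r_n\to+\infty$.
\item[(b)] Some $(r_n)$-adic filtration is at the threshold of standardness.
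\item[(c)] For every non-negative sequence $(\beta_n)$, some $(r_n)$-adic
filtration satisfies~\eqref{CLrule}.
\end{itemize}
\end{coro}

The necessity of the condition comes from the next theorem, proved in
section~\ref{obstruction section}.

\begin{theo}\label{obstruction}
Let $\F$ be a non-standard $(r_n)$-adic filtration.
\begin{enumerate}
\item Every infinite set of times on which $(s_n)$ is bounded has an infinite
subset $A$, with infinite complement, such that $\F^{A^c}$ is non-standard.
\item If $(r_n)$ is bounded, there is a function $g\ge0$ with
$g(n)\to+\infty$ such that $\F^B$ is non-standard whenever
$|B^c\cap[n,0]|\le g(n)$ for all $n$.
\end{enumerate}
\end{theo}

The second point is optimal: depending on $\F$, the function $g$ may have to
grow arbitrarily slowly (example~\ref{slow}).

The sufficiency comes from a more general construction, which occupies
section~\ref{construction}. We identify the subsets of $\Z_-$ with the points
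of the compact space $\{0,1\}^{\Z_-}$.

\begin{theo}\label{realization}
Let $(\alpha_n)$ be a $[0,1]$-valued sequence with infinite sum such that
$\alpha_n/s_n\to0$. For $i\ge0$, let $\tau_i$ be the largest integer such that
$\alpha((\tau_i,0])\ge2^i$. Let $\N$ be a non-empty $\sigma$-compact family of
subsets of $\Z_-$ such that
\begin{itemize}
\item[(N1)] if $B\in\N$ and $\alpha(B\setminus B')<+\infty$, then $B'\in\N$;
\item[(N2)] each $B\in\N$ meets $(\tau_{i+1},\tau_i]$ for all large $i$.
\end{itemize}
Then there is a Markov process with finite state spaces whose natural
filtration $\F$ is $(r_n)$-adic and such that, for every infinite $B$, the
filtration $\F^B$ is non-standard if and only if $B\in\N$.
\end{theo}

We do not claim that (N1) and (N2) are necessary, and we do not describe all
the families $\N$ which can occur for given arities.

\paragraph{The case of Tsirelson's construction}
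The independence required in (Z2) forces a stronger condition on the arities.
We identify it in section~\ref{bricks}.

\begin{theo}\label{sharp bricks}
A process satisfying (Z1), (Z2) and (Z3) and generating an $(r_n)$-adic
filtration exists if and only if $\sum_n 1/r_n<+\infty$.
\end{theo}

\section{The price of a skipped time}\label{obstruction section}

We use the driven chains and the operators $Q_{m,n}$ of
subsection~\ref{operators}.

\subsection{Merging two steps}

Skipping one time multiplies the probability of success of a coupling by a
factor which the arities control.

\begin{lemm}\label{merge}
For any driven chain, any $l<m<n$ and any function $\phi\ge0$ on $\X_n^2$,
$$Q_{l,n}\phi\le\min(|\Omega_{l,m}|,|\Omega_{m,n}|)\ Q_{l,m}Q_{m,n}\phi .$$
\end{lemm}

\begin{proof}
Set $a=|\Omega_{l,m}|$ and $a'=|\Omega_{m,n}|$, and identify $\Omega_{l,n}$
with $\Z/a\Z\times\Z/a'\Z$. Restricting the maximum that defines $Q_{l,n}\phi$
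to the \emph{triangular} permutations $(u,u')\mapsto(\theta(u),\theta_u(u'))$
gives $Q_{l,m}Q_{m,n}\phi$.

Let $\pi=(\pi_1,\pi_2)$ be any permutation of $\Omega_{l,n}$. Call a subset
\emph{good} if $\pi_1(u,u')=\theta(u)$ on it, for some permutation $\theta$.
On a good set, $u'\mapsto\pi_2(u,u')$ is injective for each $u$, so $\pi$
agrees there with a triangular permutation. Since $\phi\ge0$, it suffices to
partition $\Omega_{l,n}$ into $a$ good sets, and also into $a'$ good sets.

The level sets of $\pi_1(u,u')-u$ give the first partition. For the second,
consider the bipartite multigraph with one edge from $u$ to $\pi_1(u,u')$ for
each $(u,u')$. It is $a'$-regular, so by K\H{o}nig's theorem its edges split
into $a'$ perfect matchings. Each matching is a good set.
\end{proof}

\subsection{Skipping remote times}

When the tail is trivial, a failed attempt made in the remote past is
forgotten. Hence a coupling which succeeds with probability $1/C$ can be tried
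at almost no cost. The next lemma makes use of this. Fix a finite-valued
random variable $R$, and let $W$, $\phi^B_n$, $p_n(B)$ and $p(B)$ be as in
subsection~\ref{operators}.

\begin{lemm}\label{remote}
Assume that $\F_{-\infty}$ is trivial. Let $B\ni0$ be cofinite, $C\ge1$ and
$\varepsilon>0$. There exists $m$ such that
$$p(B\setminus A)\le p(B)+\varepsilon$$
for every finite $A\subset(-\infty,m)$ such that either
$\prod_{j\in A}r_{j+1}\le C$, or $A=\{j\}$ with $s_j\le C$.
\end{lemm}

\begin{proof}
Take $m<n$ with $(-\infty,n]\subset B$. Let $\delta(w)$ be the total variation
distance between the law of $W_n$ and the law of $w\cdot(U_{m+1},\ldots,U_n)$,
and set $\eta=\E[\delta(W_m)]$. For fixed $n$, the reverse martingale theorem
gives $\eta\to0$ as $m\to-\infty$.

Two copies may use independent innovations between $m$ and $n$, and
$0\le\phi_n^B\le1$. Therefore
$$\psi(w',w''):=\phi^B_m(w',w'')-p_n(B)+\delta(w')+\delta(w'')\ge0 .$$
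Take $l<m$ with $A\subset(l,m)$. Let $Q$ be the product of the operators
attached to the consecutive elements of $B\cap[l,m]$, and let $\tilde Q$ be
the same product for $B\setminus A$. Then $\tilde Q\psi\le C\,Q\psi$. For a
singleton with $s_j\le C$, this is lemma~\ref{merge}. Otherwise, remove the
elements of $A$ in increasing order. When $j$ is removed, $j+1$ is still
present, so the factor given by lemma~\ref{merge} is at most $r_{j+1}$.

Terms which depend on only one of the two states are simply averaged by the
operators. Evaluating at two independent copies of $W_l$ and taking
expectations, we get
$$p_l(B\setminus A)-p_n(B)+2\eta\le C\big(p_l(B)-p_n(B)+2\eta\big).$$
Letting $l\to-\infty$ yields
$p(B\setminus A)\le p(B)+C(p(B)-p_n(B)+2\eta)$. It remains to choose $n$, and
then $m$.
\end{proof}

\subsection{Proof of theorem~\ref{obstruction}}

If the tail is not trivial, no $\F^B$ is standard and both points are clear.
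Otherwise, choose $R$ such that $p(\Z_-)=1-2\varepsilon$ with $\varepsilon>0$.

Since $p_n(B)$ depends only on $B\cap[n,0]$, the following holds. Let $A$ be an
increasing union of finite sets $A_h$, with $A^c$ infinite and $0\notin A$. If
$p(A_h^c)\le1-\varepsilon$ for every $h$, then $p(A^c)\le1-\varepsilon$, so
$\F^{A^c}$ is non-standard.

{\bf First point.} Using lemma~\ref{remote}, pick non-consecutive times
$0>j_1>j_2>\cdots$ in the given set, so that skipping $j_h$ in addition to the
previous ones increases $p$ by at most $2^{-h}\varepsilon$. Take
$A=\{j_1,j_2,\ldots\}$.

{\bf Second point.} Lemma~\ref{remote} provides $0=m_0>m_1>\cdots$ such that
$$p((A'\cup A'')^c)\le p((A')^c)+2^{-i}\varepsilon$$
whenever $A'\subset[m_i,0)$, $A''\subset(-\infty,m_{i+1})$ and $|A''|\le i$.
Set $g(0)=0$, and $g=\lfloor i/4\rfloor$ on $M_i=[m_{i+1},m_i)$.

Assume that $A=B^c$ satisfies $|A\cap[n,0]|\le g(n)$ for all $n$. For each
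$h\ge0$, fewer than $2^h$ points of $A$ lie in the intervals $M_i$ with
$i<2^{h+1}$. Hence $A$ misses some $M_{i_h}$ with $2^h\le i_h<2^{h+1}$. Set
$A_h=A\cap[m_{i_h},0]$. Then $A_0$ is empty, and $A_{h+1}\setminus A_h$ is a
subset of $(-\infty,m_{i_h+1})$ with at most $i_{h+1}/4\le i_h$ elements. Thus
$$p(A_h^c)\le1-2\varepsilon+\varepsilon\sum_{i\ge1}2^{-i}=1-\varepsilon$$
for every $h$, and $\F^B$ is non-standard.\qed

\section{Filtrations with prescribed arities}\label{construction}

We first describe the idea of the proof of theorem~\ref{realization}. Time is
divided into long stages. Before each stage, the process computes a
\emph{secret} and splits it into a remainder and \emph{shares}, one share for
each set $E$ of times of sufficient weight. If two copies have different
secrets, a coupling can move the whole difference into the share of its
choice.

The share of $E$ determines the slopes of random lines attached to the times
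of $E$. If these times are skipped, the random points drawn on the lines can
be matched, and the difference disappears. If they are not skipped, the points
differ with high probability, and this produces a difference in a later
secret. Sampling and hashing keep the secrets short enough to fit any arities.

Drawing a point on a line is the mechanism of Tsirelson's bricks, as presented
in~\cite{CL}. Additive sharing over a family of sets comes from the theory of
secret sharing~\cite{ISN,BL}, and polynomial fingerprints are a classical form
of universal hashing~\cite{CW}.

\subsection{Blocks, stages and service steps}

Write $\N=\bigcup_{h\ge0}K_h$ with each $K_h$ compact, and set
$$K=\{\Z_-\}\cup\bigcup_{h\ge0}\{B\cup[-h,0]\ :\ B\in K_h\}.$$
Then $K$ is compact, $K\subset\N$ by (N1), and each member of $\N$ differs
from a member of $K$ by a finite set.

The \emph{block} $J_i=(\tau_{2i+2},\tau_{2i}]$ consists of a \emph{head}
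$(\tau_{2i+2},\tau_{2i+1}]$ followed by a \emph{tail}
$(\tau_{2i+1},\tau_{2i}]$. Since $2^i\le\alpha((\tau_i,0])<2^i+1$, we have
$\alpha(J_i)\le4^{i+1}$, and the tail of $J_i$ has at least $4^i$ elements.

The \emph{stages} are the intervals $I_k=\bigcup_{b_k\le i<b_{k+1}}J_i$ for
$k\ge1$. The integers $b_1<b_2<\cdots$ are chosen in subsection~\ref{layout},
subject to
\begin{equation}\label{far}
b_k\ge2k+2\qquad\text{and}\qquad
\alpha_j\le32^{-k-1}s_j\ \text{ for all } j\le\tau_{2b_k}.
\end{equation}
Note that time increases when $i$ or $k$ decreases. A time $j\in I_k$ is
\emph{heavy} if $\alpha_j>4^{-k}/2$, and \emph{light} otherwise.
By~\eqref{far},
\begin{equation}\label{heavy}
s_j\ge2^{3k+4}\quad\text{for every heavy } j\in I_k .
\end{equation}

\emph{Step} $n$ is the passage from $n-1$ to $n$. Each step will be given a
modulus $\mu_n\le r_n$, and $U_n$ is called \emph{regular} if
$U_n<\mu_n\lfloor r_n/\mu_n\rfloor$. The probability that $U_n$ is irregular is
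at most $\min(1/2,\mu_n/r_n)$.

Each stage $I_k$ will contain some \emph{service steps}, at most one in each
block and none in its first or last block. A service step provides a
\emph{digit} in $\Z/v\Z$, where $v$ is defined as follows.
\begin{itemize}
\item If $(r_n)$ is bounded, $v$ is a value that it takes infinitely often.
Service steps satisfy $r_n=\mu_n=v$, their digit is $U_n$, and the times $n-1$
and $n$ are declared \emph{idle}. We require that these idle times have total
weight at most $4^{-k}/2$ in $I_k$. In particular they are light.
\item If $(r_n)$ is unbounded, $v=2$. A service step $n\in I_k$ has modulus
$\mu_n=2\cdot4^k$ and digit $\lfloor U_n/4^k\rfloor \bmod 2$. We require that
$\sum\mu_n/r_n\le2^{-k}$, the sum being over the service steps of $I_k$.
\end{itemize}
In the first case $\alpha_n\to0$. Thus, in both cases, any prescribed number
of service steps can be found, as remote as we wish. The digit of a regular
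innovation is uniform.

Finally, the last time of each stage is also declared idle if it is light. The
idle times of $I_k$ have total weight at most $4^{-k}$.

\subsection{Secrets and tests}

Let $T_k$ be the finite set of traces of the members of $K$ on $[\min I_k,0]$.
An element of $T_{k+1}$ is a \emph{child} of its trace in $T_k$. For
$S\in T_k$, let $\mathcal E(S)$ be the family of the sets
$E\subset S\cap I_k$ which contain no idle time and satisfy
$\alpha(E)\ge2^{-k}$.

The process will attach to each $S\in T_k$ a \emph{secret} $\sigma_S$ and
\emph{shares} $a_{S,E}$ for $E\in\mathcal E(S)$, all in $(\Z/v\Z)^{44k}$. The
\emph{remainder} of $S$ is
$$w_S=\sigma_S-\sum_{E\in\mathcal E(S)}a_{S,E}.$$
For $j\in I_k$, let $\ba_j$ be the list of all the shares $a_{S,E}$ with
$S\in T_k$ and $j\in E$.

A \emph{test} for stage $k$ consists of two things.
\begin{itemize}
\item A set of \emph{active} times in $I_k$. It contains all heavy times, no
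idle time, no two consecutive light times, and at most $16^i$ times in each
block $J_i$. We set $e_j=k$ if $j$ is heavy, $e_j=1$ if $j$ is active and
light, and $e_j=0$ otherwise.
\item For each active $j$, a map $\kappa_j$ from the set of possible values of
$\ba_j$ to the field $\GF_{2^{e_j}}$.
\end{itemize}

The \emph{ideal law} is the following random choice. Mark each non-idle light
time $j\in I_k$ with probability $4^k\alpha_j\le1/2$, independently. A light
time $j$ is active if $j$ is marked and $j-1$ is not. Then draw all the values
of all the maps $\kappa_j$ uniformly and independently.

Each time $j$ is then active with probability at most $2\cdot4^k\alpha_j$. By
Markov's inequality, one of the bounds $16^i$ fails with probability at most
$\sum_{i\ge b_k}8\cdot4^{k-i}\le4^{-k}$. Hence we can fix an integer $N_k$ and
a map from $(\Z/v\Z)^{N_k}$ to the set of tests which sends the uniform law
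within $2^{-k}$ of the ideal law, in total variation.

Now suppose that each stage has received a test and shares, and set $e_j=0$
after $I_1$. Note that $e_j$ does not depend on the test when $j$ is the last
time of a stage. A step $n$ which is not a service step gets the modulus
$\mu_n=2^{e_{n-1}+e_n}$. If $n-1$ or $n$ is a heavy time of $I_k$, then
$\mu_n/r_n\le2^{-k}$ by~\eqref{heavy}. Otherwise $\mu_n\le2\le r_n$.

At every step $n$, call $x_{n-1}$ the $e_{n-1}$ lowest binary digits of $U_n$,
and $y_n$ the next $e_n$ ones. Thus $x_j$ and $y_j$ can be viewed as elements
of $\GF_{2^{e_j}}$, and \emph{$y_j$ is revealed at time $j$, whereas $x_j$ is
revealed at time $j+1$}. In a regular innovation, $y_n$ and the service digit
(if any) can be changed freely and separately. This affects neither the
regularity nor $x_{n-1}$.

The \emph{output} of an active time $j$ is
$$O_j=\begin{cases}
\big(x_j,\ y_j+\kappa_j(\ba_j)\,x_j\big)&\text{if $U_j$ is regular},\\
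(x_j,\ *)&\text{otherwise.}
\end{cases}$$
For $j\in I_k$, it can be coded by $2k+1$ bits.

A step $n$ is \emph{quiet} if it is not a service step and if $e_n=0$ or
$e_{n-1}>0$. Changing $y_n$ does not change the parity of $U_n$ at a quiet
step. Of two consecutive non-service steps, at least one is quiet. So, for
$i\ge4$, the tail of $J_i$ has at least $4^i/2-1\ge22i$ quiet steps.

\subsection{Definition of the process}\label{layout}

{\bf Choice of the stages.} Choose $b_1<b_2$ satisfying~\eqref{far}, and put no
service step in $I_1$. Suppose that $I_1,\ldots,I_k$ are built, so that
$b_{k+1}$, $T_k$, the families $\mathcal E(S)$ and $N_k$ are known. Choose
$d_k\ge b_{k+1}$ so large that a test for stage $k$, together with a list
$(w_S)_{S\in T_k}$, can be coded by $16^{d_k}$ bits. Going backwards in time
from the blocks preceding $J_{d_k}$, place successively
\begin{itemize}
\item $N_k$ service steps, whose digits define the test $\omega_k$ of stage $k$;
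\item a whole block without service steps, called the \emph{separating block};
\item the service steps whose digits are the coordinates of the shares
$a_{S,E}$, for $S\in T_k$ and $E\in\mathcal E(S)$.
\end{itemize}
Choose $c_k$ larger than the indices of all these blocks, and so large that
$b_{k+2}=2c_k$ satisfies~\eqref{far}. This defines $I_{k+1}$. In chronological
order, this stage contains $J_{c_k}$, the digits of the shares, the separating
block, the digits of $\omega_k$, and $J_{d_k}$.

{\bf Computation of the secrets.} Fix $S\in T_k$. For each block $J_i$ of the
stage $I_{k+2}$, define a binary word $Y^S_i$ of length $32^i$ as follows.
\begin{itemize}
\item If $i=d_{k+1}$, its first $16^i$ bits code $\omega_{k+1}$ and the
remainders of the children of $S$. For the other values of $i$, these bits are
zero.
\item The next bits list the outputs of the active times of $J_i$, and the
word is completed with zeros.
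\end{itemize}
There is enough room, since $i\ge2k+6$ gives $(2k+6)16^i\le32^i$. For
$i<b_{k+2}$, let $Y_i^S$ be the empty word.

These words are compressed block after block. Let $H^S_i$ be empty for
$i=b_{k+3}-1$. For $i=b_{k+3}-2,\ldots,c_k$, set $L_i=22(i-c_k+k)\le22i$. Let
$\xi_i\in\GF_{2^{L_i}}$ be formed by the parities of the innovations at the
first $L_i$ quiet steps of the tail of $J_i$. Let $P_i$ be the polynomial over
$\GF_2$ whose list of coefficients is the concatenation $H^S_{i+1}Y^S_{i+1}$.
Define the word of $2L_i$ bits
$$H^S_i=(\xi_i,P_i(\xi_i)).$$
(The objects $L_i$ and $\xi_i$ depend on $k$, and $P_i$ depends on $S$.) The
secret of $S$ is
$$\sigma_S=H^S_{c_k}\in\{0,1\}^{44k}\subset(\Z/v\Z)^{44k}.$$
It is known at the end of $J_{c_k}$, before its shares are drawn.

{\bf The Markov process.} Let $V_k$ consist of $\omega_k$ and of the secrets
and shares of the elements of $T_k$. The rules above define $V_k$ as a function
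of $V_{k+1}$, $V_{k+2}$ and the innovations of $I_{k+2}\cup I_{k+1}$. Set
$$X_n=\big(V_{k+1},V_k,(U_m)_{\min I_{k+1}\le m\le n}\big)\quad\text{for }n\in I_k,$$
and $X_n=(X_{n-1},U_n)$ after $I_1$. Then $X_n$ ranges over a finite set and is
a fixed function of $(X_{n-1},U_n)$. By subsection~\ref{operators}, such a
process exists. Since $U_n$ is a function of $X_n$, the natural filtration $\F$
of the Markov process $X$ is $(r_n)$-adic.

\subsection{Proof of theorem~\ref{realization}: non-standardness}

Let $B\in\N$. Since finite changes do not matter, we may assume that $B\in K$.
Call $S_k\in T_k$ its trace. By (N2), there is $k_0$ such that $B$ meets the
head of every block in the stages $I_k$, $k\ge k_0$.

Consider any $B$-coupling (see subsection~\ref{couplings}), with joint
filtration $\G$. Primes and double primes refer to the two copies. Set
$$D_k=[\sigma'_{S_k}\ne\sigma''_{S_k}].$$
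The constants in $O(\cdot)$ below are absolute.

\begin{lemm}\label{fingerprint}
For $k\ge k_0$, the probability that some word $Y_i^{S_k}$ differs in the two
copies while $D_k$ fails is at most $4\cdot2^{-k}$.
\end{lemm}

\begin{proof}
On this event, there is an index $i\ge c_k$ such that $P'_i\ne P''_i$ but
$H'_i=H''_i$. Then $\xi'_i$ is a root of the non-zero polynomial $P'_i-P''_i$.

Fix $i$, and set $m=i-c_k+k$. If $Y_{i+1}$ is not empty, then $i+1\ge2c_k$,
hence $i+1\le2m$. So in all cases the degree of $P'_i-P''_i$ is at most
$44(m+1)+32^{2m}\le2^{10m+1}$.

Take $t\in B$ in the head of $J_i$. The two polynomials and the positions of
the quiet steps in the tail of $J_i$ are $\G_t$-measurable. Given $\G_t$, the
bits of $\xi'_i$ are independent, and each takes a given value with
probability at most $2/3$. So $\xi'_i$ takes a given value with probability at
most $(2/3)^{22m}\le2^{-11m}$. The index $i$ therefore contributes at most
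$2^{1-m}$, and we sum over $m\ge k$.
\end{proof}

\begin{lemm}\label{test}
For $k\ge k_0$, the probability that the three following events occur together
is $O(2^{-k})$: the tests $\omega'_k$ and $\omega''_k$ are equal; some share of
$S_k$ differs in the two copies; $O'_j=O''_j$ for every active $j\in I_k$.
\end{lemm}

\begin{proof}
Take $t\in B$ in the separating block of $I_{k+1}$. The shares of $S_k$ are
$\G_t$-measurable. On the event where they differ, choose in a
$\G_t$-measurable way some $E\in\mathcal E(S_k)$ with
$a'_{S_k,E}\ne a''_{S_k,E}$. For every $j\in E$, we have $j\in B$ and
$\ba'_j\ne\ba''_j$. Let $E^*$ be the set of the times $j\in E$ which are active
for $\omega'_k$ and satisfy
$$\Delta_j:=\kappa'_j(\ba'_j)-\kappa'_j(\ba''_j)\ne0 .$$

Given $\G_t$, the law of $\omega'_k$ is within $2^{1-k}$ of the ideal law.
Under the ideal law, there are two cases.
\begin{itemize}
\item If $E$ contains a heavy time, this time belongs to $E^*$ with probability
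$1-2^{-k}$.
\item Otherwise, each $j\in E$ belongs to $E^*$ with probability at least
$4^k\alpha_j/4$, so $|E^*|$ has mean at least $2^{k-2}$. The events $[j\in E^*]$
are disjoint for two consecutive times and independent for two non-consecutive
times. Hence the variance of $|E^*|$ is at most its mean, and
$|E^*|\ge2^{k-3}$ with probability at least $1-2^{4-k}$.
\end{itemize}
Thus, outside an event of probability $O(2^{-k})$, we can select a set
$\Lambda\subset E^*$ consisting either of one heavy time, or of at least
$2^{k-3}$ light times. No two elements of $\Lambda$ are consecutive.

Take $t^*\in B\cap J_{d_k}$. Both tests, the set $\Lambda$ and the $\Delta_j$
are $\G_{t^*}$-measurable. We argue conditionally on $\G_{t^*}$, on the event
$[\omega'_k=\omega''_k]$. For $j\in\Lambda$, the equality $O'_j=O''_j$ implies
the event
$$C_j=[U'_j\text{ is irregular}]\cup[\Delta_jx'_j=y''_j-y'_j].$$
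Let $\mathcal H_j=\G_j\vee\sigma(U'_h : h\in\Lambda)$. This $\sigma$-field
contains the events $C_h$ for $h<j$ in $\Lambda$, and it makes $y'_j$ and
$y''_j$ measurable. Since $j\in B$ and $j+1\notin\Lambda$, the innovation
$U'_{j+1}$ is independent of $\mathcal H_j$. As $\Delta_j\ne0$, the equation in
$C_j$ has only one solution $x'_j$. Hence, when $U'_j$ is regular,
$\P[C_j|\mathcal H_j]$ is at most $2^{1-k}$ if $j$ is heavy, and at most $2/3$
if $j$ is light.

Apply these bounds successively, starting from the last element of $\Lambda$,
and then integrate over the independent variables $(U'_j)_{j\in\Lambda}$. The
probability of $\bigcap_{j\in\Lambda}C_j$ is at most $2^{-k}+2^{1-k}$ in the
heavy case. In the light case, it is at most
$(\frac12+\frac12\cdot\frac23)^{|\Lambda|}\le(5/6)^{2^{k-3}}$. Both bounds are
$O(2^{-k})$.
\end{proof}

We now conclude. Let $k\ge k_0+2$, and suppose that $D_k$ occurs. If $\omega_k$
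or $w_{S_k}$ differs in the two copies, then so does the word
$Y_{d_k}^{S_{k-1}}$. If both agree, then some share of $S_k$ differs. In that
case, outside the event of lemma~\ref{test}, some output of stage $k$ differs,
hence so does some word $Y_i^{S_{k-2}}$. Lemma~\ref{fingerprint} now gives
$$\P\big[D_k\setminus(D_{k-1}\cup D_{k-2})\big]=O(2^{-k}).$$

For large $l$, the variables $V'_l$ and $V''_l$ are independent. Since
$\sigma_{S_l}$ contains $\xi_{c_l}$, we then have $\P[D_l]\ge1-2^{-11l}$.
Descending from $l$ and letting $l\to+\infty$, we obtain
$$\P[D_k\cup D_{k+1}]\ge1-O(2^{-k})\qquad\text{for every }k\ge k_0 .$$
This bound does not depend on the coupling. For large $k$, it shows that
$R=(\sigma_{S_k},\sigma_{S_{k+1}})$ satisfies $p(B)\le1/2$. Hence $\F^B$ is not
standard.

\subsection{Proof of theorem~\ref{realization}: standardness}

Let $B\notin\N$ be infinite. We may assume that $0\in B$. For $S\in T_h$, let
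$E(S)$ be the set of the non-idle times of $(S\cap I_h)\setminus B$. Say that
$S$ is \emph{erasable} if $\alpha(E(S))\ge2^{-h}$, that is, if
$E(S)\in\mathcal E(S)$.

\begin{lemm}\label{konig}
For every $k$, there is $l\ge k+3$ such that no chain
$S_{k+2}\in T_{k+2},\ldots,S_{l-1}\in T_{l-1}$, in which each set is a child of
the previous one, consists only of non-erasable sets.
\end{lemm}

\begin{proof}
Otherwise, K\H{o}nig's lemma gives an infinite chain of non-erasable sets. Its
union $\tilde B$ belongs to $K$, since $K$ is closed. For $h\ge k+2$, we have
$\alpha((\tilde B\setminus B)\cap I_h)\le2^{-h}+4^{-h}$. Hence
$\alpha(\tilde B\setminus B)$ is finite, and $B\in\N$ by (N1), a contradiction.
\end{proof}

{\bf The coupling.} Fix $k$, and take $l$ as in lemma~\ref{konig}. Run two
independent copies up to a time of $B$ earlier than $I_{l+1}$. From then on,
$U''_n=U'_n$, except for the two following modifications. They are applied only
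when $U'_n$ is regular.
\begin{itemize}
\item[(i)] For every $h\le l$ and every erasable $S\in T_h$, add to each digit
of the share $a_{S,E(S)}$ the corresponding coordinate of
$\sigma''_S-\sigma'_S$. Both secrets are known when this digit is drawn.
\item[(ii)] For every $h\le l$ and every active $j\in I_h$, set
$$y''_j=y'_j+\big(\kappa_j(\ba'_j)-\kappa_j(\ba''_j)\big)x'_j .$$
\end{itemize}
Rule (i) does not involve the tests, and the digits of $\omega_h$ are never
modified for $h\le l$. So $\omega'_h=\omega''_h$ for these $h$, and rule (ii) is
unambiguous.

We check that this is a $B$-coupling. The sets $E(S)$ do not meet $B$, so
$\ba'_j=\ba''_j$ for every $j\in B\cap I_h$, $h\le l$. Thus rule (ii) uses
$U'_{j+1}$ only when $j\notin B$. Let $t<t'$ be consecutive elements of $B$
after the independent phase. Given $\G_t$, the word $(U''_n)_{t<n\le t'}$ is
then a function of $(U'_n)_{t<n\le t'}$.

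This function is injective. Indeed, suppose that the $U'_m$, $m<n$, have been
recovered. We then know both processes up to time $n-1$. Regularity is
preserved, and $x'_n$, when needed, can be read from $U''_{n+1}$. So the
modifications made at step $n$ are known and can be undone. The function is
therefore a permutation, as required in subsection~\ref{couplings}.

{\bf The two copies meet.} In the stages $I_h$ with $h\le l$, rule (ii) gives
$O'_j=O''_j$ for all active $j$. The parities at the quiet steps of these
stages also agree. Hence, for $h\le l-2$, the secret of $S\in T_h$ can differ
in the two copies only if the remainder of one of its children does.

With probability at least $1-2^{-k}$, the innovations $U'_n$ are regular at all
the service steps of the stages $I_h$, $h>k$. Assume that this is so, and let
$S\in T_h$ with $k\le h\le l$. By rule (i), we have $w'_S=w''_S$ as soon as $S$
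is erasable or $\sigma'_S=\sigma''_S$.

Consequently, if $k\le h\le l-2$ and the secret of $S\in T_h$ differs, then $S$
has a non-erasable child whose secret differs. Starting from $T_k$ or $T_{k+1}$
and iterating would produce a chain forbidden by lemma~\ref{konig}. So all the
secrets attached to $T_k$ and $T_{k+1}$ agree. By rule (i) their shares agree
too, hence $V'_k=V''_k$ and $V'_{k+1}=V''_{k+1}$.

It follows that no innovation is modified during $I_{k+1}$ or at the first step
of $I_k$, so $X'_n=X''_n$ for $n=\min I_k$. The two modifications vanish when
the previous states are equal, so $X'$ and $X''$ coincide from then on. Since
$k$ is arbitrary, lemma~\ref{meeting} shows that $\F^B$ is standard.
Theorem~\ref{realization} is proved.\qed

\subsection{Proof of theorem~\ref{main} and some applications}

\begin{proof}[Proof of theorem~\ref{main}]
Assume that $\alpha_n/s_n\to0$. The family $\N=\{B:\alpha(B^c)<+\infty\}$ is
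the union of the compact families $\{B:\alpha(B^c)\le h\}$, and it satisfies
(N1). It satisfies (N2) because $\alpha((\tau_{i+1},\tau_i])\to+\infty$. So
theorem~\ref{realization} applies.

Conversely, let $\F$ be as in the first statement. It is non-standard, since
$\alpha(\emptyset)=0$. Suppose that $\alpha_n\ge cs_n$ on an infinite set of
times, for some $c>0$. On this set, $s_n\le1/c$ and $\alpha_n\ge c$.
Theorem~\ref{obstruction} gives an infinite subset $A$ such that $\F^{A^c}$ is
non-standard, although $\alpha(A)=+\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of corollary~\ref{threshold}]
Taking $\beta_n=1$ shows that (c) implies (b). Theorem~\ref{main} with
$\alpha_n=1$ shows that (b) implies (a). Assume (a), and apply
theorem~\ref{realization} with $\alpha_n=1$ to the family of the sets $B$ for
which both series in~\eqref{CLrule} converge. This family is non-empty and
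$\sigma$-compact. It is stable under enlargement and under finite changes,
which is (N1). Its members skip only finitely many pairs of consecutive times,
which gives (N2). Hence (c) holds.
\end{proof}

The following examples are valid for all arities, in particular in the dyadic
case.

\begin{exam}\label{slow}
For any function $g$ with $g(n)\to+\infty$, there is a non-standard
$(r_n)$-adic filtration such that $\F^B$ is standard whenever
$|B^c\cap[n,0]|>g(n)$ for infinitely many $n$.
\end{exam}

\begin{proof}
After decreasing $g$ and changing finitely many of its values, we may assume
that it is non-decreasing in $|n|$ and that $1\le g(n)\le1+|n|$. Apply
theorem~\ref{main} with $\alpha_n=g(n)^{-1/2}$. If $|B^c\cap[n,0]|>g(n)$, then
$\alpha(B^c)\ge g(n)^{1/2}$.
\end{proof}

\begin{exam}
Taking $\alpha_n=1/|n|$ for odd $n$ and $\alpha_n=0$ for even $n$ in
theorem~\ref{main} gives an $(r_n)$-adic filtration which is standard along the
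even times and non-standard along the odd times.
\end{exam}

\begin{exam}
There is an $(r_n)$-adic filtration such that $\F^B$ is standard if and only if
$B$ has lower density zero.
\end{exam}

\begin{proof}
The sets of positive lower density form a $\sigma$-compact family. Take
$\alpha_n=1/(1+|n|)$ in theorem~\ref{realization}. A set of finite weight has
density zero by Kronecker's lemma, whence (N1). Moreover
$\tau_{i+1}/\tau_i\to+\infty$, whence (N2).
\end{proof}

\section{The optimal arities in Tsirelson's construction}\label{bricks}

We prove theorem~\ref{sharp bricks}. Set $\rho_n=\min(r_{2n-1},r_{2n})$. The
series $\sum1/r_n$ and $\sum1/\rho_n$ converge or diverge together.

\subsection{Proof of the ``only if'' part}

Let $Z$ satisfy (Z1) and (Z2) and generate an $(r_n)$-adic filtration $\F$.
Given $\F_{n-1}$, the variable $Z_n$ is uniform on a set of $r_n$ points, and
this set depends only on $Z_{n-1}$. Taking for $U_n$ the rank of $Z_n$ in this
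set makes $Z$ a driven chain. We keep only the states of positive probability.

Let $\phi$ be the indicator of the diagonal at time $2n$. Since $Z_{2n}$ is
independent of $Z_{2n-2}$, we have $Q_{2n-2,2n}\phi=1$. By lemma~\ref{merge},
$$Q_{2n-2,2n-1}\,Q_{2n-1,2n}\,\phi\ge1/\rho_n .$$
Thus, whatever their states at time $2n-2$, two copies can be coupled step by
step so as to meet at time $2n$ with probability at least $1/\rho_n$.

Start from two copies which are independent up to a remote time. Make this
attempt for each successive $n$, and use equal innovations after the first
success. If $\sum1/\rho_n=+\infty$, the copies meet before any given time with
probability as close to $1$ as we wish. Then $\F$ is standard by
lemma~\ref{meeting}, so (Z3) fails for $B=\Z_-$.

\subsection{Proof of the ``if'' part}

Assume that $\sum1/\rho_n<+\infty$. We use graphs of polynomials, as in the
second family of bricks of~\cite{CL}, but we transmit only a small part of each
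state.

Set $\tilde\rho_n=\min_{m\le0}2^{|m-n|}\rho_m$. Then
$2\le\tilde\rho_n\le\rho_n$, $\tilde\rho_{n-1}\le2\tilde\rho_n$ and
$\sum1/\tilde\rho_n\le3\sum1/\rho_n$. By Bertrand's postulate, there is a prime
$q_n$ with $\tilde\rho_n/2<q_n\le\tilde\rho_n$. We have $\sum1/q_n<+\infty$ and
$q_{n-1}<4q_n\le q_n^3$. So we can fix an injection $\sigma\mapsto P_{n,\sigma}$
from $\GF_{q_{n-1}}^2$ into the set of polynomials over $\GF_{q_n}$ of degree at
most $6$ without constant term. Their values are represented by integers in
$[0,q_n)$.

Let the variables $Z_{2n}=(x_n,y_n)$ be independent and uniform on
$[0,r_{2n})\times[0,r_{2n-1})$. Let $\sigma_n\in\GF_{q_n}^2$ be the reduction of
$Z_{2n}$ modulo $q_n$. Set
$$U_{2n-1}=\big(y_n-P_{n,\sigma_{n-1}}(x_n)\big)\bmod r_{2n-1},\qquad
U_{2n}=x_n,\qquad Z_{2n-1}=(Z_{2n-2},U_{2n-1}).$$
Given the past up to time $2n-2$, the pair $(U_{2n-1},U_{2n})$ is a bijective
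function of $Z_{2n}$, hence it is uniform. Thus $Z$ is a driven chain which
generates an $(r_n)$-adic filtration, and (Z1) and (Z2) hold. It remains to
check (Z3).

Suppose that $B$ skips infinitely many odd times. Since standardness passes to
extracted filtrations, we may assume that $B$ contains all even times. If
$2n-1\notin B$, take two copies which are independent up to time $2n-2$, set
$Z''_{2n}=Z'_{2n}$, and use equal innovations afterwards. This is a
$B$-coupling, so $\F^B$ is standard by lemma~\ref{meeting}.

Suppose now that $B$ skips finitely many odd times. We may assume that it
contains $0$ and all odd times. Consider any $B$-coupling. We have
$$y_n=U_{2n-1}+P_{n,\sigma_{n-1}}(x_n)-\epsilon\,r_{2n-1}
\quad\text{with }\epsilon\in\{0,1\}.$$
Hence, if $\sigma'_n=\sigma''_n$, the residue of $x'_n$ modulo $q_n$ is a root
of one of the three polynomials
$$P_{n,\sigma'_{n-1}}-P_{n,\sigma''_{n-1}}+U'_{2n-1}-U''_{2n-1}+\epsilon\,r_{2n-1},
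\qquad\epsilon\in\{-1,0,1\}.$$
These polynomials are $\G_{2n-1}$-measurable, and they are non-constant when
$\sigma'_{n-1}\ne\sigma''_{n-1}$. The variable $x'_n$ is independent of
$\G_{2n-1}$, and each residue has probability at most $2/q_n$. Therefore
$$\P[\sigma'_{n-1}\ne\sigma''_{n-1},\ \sigma'_n=\sigma''_n]\le36/q_n .$$
For remote $m$, independence gives $\P[\sigma'_m=\sigma''_m]\le2/q_m$, which
tends to $0$. It follows that
$\P[\sigma'_n=\sigma''_n]\le36\sum_{m\le n}1/q_m$ for every $B$-coupling. This
bound is less than $1$ for remote $n$, so $\F^B$ is not standard.\qed

\section{Annex: couplings and standardness}\label{annex}

\subsection{The I-cosiness criterion}\label{couplings}

We use the following classical facts~\cite{Vershik,ES,Laurent}. A standard
filtration has a trivial tail. Standardness passes to extracted filtrations.
The standardness of $\F^B$ is not affected by a finite change of $B$.

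Let $\F$ be $(r_n)$-adic, and let $B$ be an infinite set containing $0$. A
\emph{$B$-coupling} is a pair of copies $\F'$ and $\F''$ of $\F$ on one
probability space such that, with $\G_t=\F'_t\vee\F''_t$,
\begin{itemize}
\item for every $t\in B$, each of the sequences $(U'_n)_{n>t}$ and
$(U''_n)_{n>t}$ is independent of $\G_t$;
\item $\F'_m$ and $\F''_m$ are independent for some $m$.
\end{itemize}
The first condition says that $\F'^B$ and $\F''^B$ are immersed in $\G^B$. For
a finite-valued $\F_0$-measurable variable $R$, let $p(B)$ be the supremum of
$\P[R'=R'']$ over all $B$-couplings. In this setting, the I-cosiness criterion
reads as follows.

\begin{theo}[\'Emery and Schachermayer~\cite{ES}]\label{cosy}
The filtration $\F^B$ is standard if and only if $p(B)=1$ for every
finite-valued $\F_0$-measurable variable $R$.
\end{theo}

Set $\Omega_{m,n}=\prod_{m<i\le n}\{0,\ldots,r_i-1\}$. One way to build a
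$B$-coupling is the following. Run two independent copies up to some time of
$B$. Then, between consecutive times $m<n$ of $B$, draw a new uniform word in
$\Omega_{m,n}$ for the first copy, and give the second copy its image under a
$\G_m$-measurable permutation of $\Omega_{m,n}$.

\begin{lemm}\label{meeting}
Let $\F$ be the natural filtration of a process $X$. Assume that for every $n$
and every $\varepsilon>0$, there is a $B$-coupling in which $X'$ and $X''$
coincide on $[n,0]$ with probability at least $1-\varepsilon$. Then $\F^B$ is
standard.
\end{lemm}

\begin{proof}
Every finite-valued $R$ agrees with a function of some $(X_n,\ldots,X_0)$
outside an event of probability at most $\varepsilon$. Hence
$p(B)\ge1-3\varepsilon$, and theorem~\ref{cosy} applies.
\end{proof}

\subsection{Driven chains and optimal couplings}\label{operators}

A \emph{driven chain} is an adapted process $X$, with $X_n$ in a finite set
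$\X_n$, such that $X_n=f_n(X_{n-1},U_n)$ for some fixed maps $f_n$. For any
non-empty finite sets $\X_n$ and any maps $f_n$, such a chain exists in some
$(r_n)$-adic filtration. Indeed, start from an arbitrary state at time $m$, take
a limit point of the laws of $(X,U)$ as $m\to-\infty$, and use the natural
filtration of $(X,U)$.

For $x\in\X_m$ and $u\in\Omega_{m,n}$, write $x\cdot u$ for the state reached at
time $n$. For a function $\phi$ on $\X_n^2$, set
$$Q_{m,n}\phi(x',x'')=\max_\pi\ \frac1{|\Omega_{m,n}|}\sum_{u\in\Omega_{m,n}}
\phi\big(x'\cdot u,\ x''\cdot\pi(u)\big),$$
where $\pi$ ranges over the permutations of $\Omega_{m,n}$. By Birkhoff's
theorem on bistochastic matrices, this is also the maximum over all couplings
of two uniform words. The operator $Q_{m,n}$ is monotone and positively
homogeneous. These operators are a form of Vershik's iterated Kantorovich
distances~\cite{Vershik}.

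Every finite-valued $\F_0$-measurable $R$ is the last term of a driven chain
$W$. To see this, set $W_0=R$, and write $W_n=W_{n-1}(U_n)$, where $W_{n-1}$ is
an $\F_{n-1}$-measurable random function on $\{0,\ldots,r_n-1\}$.

Let $\phi_0^B$ be the indicator of the diagonal, and set
$\phi_m^B=Q_{m,n}\phi_n^B$ for consecutive times $m<n$ of $B$. For $n\in B$, set
$$p_n(B)=\E\big[\phi_n^B(W'_n,W''_n)\big],$$
where $W'_n$ and $W''_n$ are independent copies of $W_n$. This number depends on
$B$ only through $B\cap[n,0]$.

Successive conditioning shows that $\P[R'=R'']\le p_n(B)$ for every $B$-coupling
in which $\F'_n$ and $\F''_n$ are independent. The optimal permutations give
equality. Hence $p_n(B)$ increases to $p(B)$ as $n\to-\infty$ in $B$.

\end{document}
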